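\documentclass[aps,pre,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{An Optimal Zeroth Law for Geometrically Frustrated Systems, Ideal Gases and Spin Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A geometrically frustrated system (GFS) has a constant negative Boltzmann temperature, which does not determine the heat it exchanges. For GFSs the zeroth law has been recovered only in contact with large reservoirs, and between finite bodies it is known to fail for every definition of temperature. We determine how much of the law survives. The bodies consist of any number of GFSs, ideal gas particles and paramagnetic spin gases, described by their continuum densities of states. We prove that the mean energy of a body in weak contact with another differs from its canonical value at temperature $T>0$ by at most $T/4$. The constant is sharp, no thermodynamic limit is taken, and a corresponding bound holds at negative temperature. From this we construct an explicit temperature $\Theta$ of a single body. Between assemblies of identical GFSs, ideal gases and spin gases of any size, the mean heat flowing from cold to hot never exceeds $\Theta/8$. No temperature that agrees with the gas thermometer achieves a constant below $1/8$. The constant is $1/4$ for the canonical temperature and at least $1$ for those of Boltzmann and Gibbs.
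\end{abstract}

\maketitle

\section{Introduction}

Much of the debate on Boltzmann's and Gibbs's entropy, and on negative temperatures, concerns the question of which temperature governs heat flow \cite{dunkel,hilbert,baldovin}. Hilbert, H\"anggi and Dunkel showed that for finite isolated bodies both candidates can predict the wrong direction \cite{hilbert}. A third candidate is the canonical temperature, at which the canonical mean energy equals the actual energy of the body \cite{matty}.

Bauer introduced a severe test case, antiferromagnetically coupled spins on the corners of a simplex \cite{bauer22}. Such a geometrically frustrated system (GFS) keeps a negative Boltzmann temperature even in equilibrium with an ideal gas. A change of variables yields temperatures that become equal, but these depend on both partners. Bauer restored the zeroth law in a statistical form, in which the energy distribution of the GFS is the thermometer reading. This assumes a gas so large that its temperature is unaffected. He later showed that the canonical temperature gives the direction of heat flow between a GFS and a bath \cite{bauer24}.

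When both partners are finite, the strongest result known to us is negative. Ding found three bodies whose pairwise mean heat transfers form a cycle, so that no temperature can order them \cite{ding}. He also showed that, for a body in contact with gases of all sizes, a temperature predicting every direction exists if and only if the density of states is a power law. That of a GFS is not.

This raises quantitative questions. How much heat can flow from cold to hot? Is there a bound that holds down to a single GFS and a single gas particle? Which temperature makes it smallest? We answer these questions for all three kinds of systems considered in Ref.~\cite{bauer22}. The main results are the inequality (\ref{main}) and the zeroth law (\ref{zeroth}), both with the best possible constants.

Section~\ref{sec:frame} defines the mean heat and the tolerance of a temperature scale, and Sec.~\ref{sec:single} describes the bodies. Two coupled bodies are treated in Sec.~\ref{sec:two} and cycles of three in Sec.~\ref{sec:three}. The optimal temperature is constructed in Sec.~\ref{sec:opt}. Section~\ref{sec:disc} compares it with the usual temperatures and discusses thermometry and the exact zeroth law. The longer derivations are given in the appendices.

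\section{Mean Heat and Temperature Scales}
\label{sec:frame}

We set $k_B=1$. Two isolated bodies $A$ and $B$, with densities of states $\omega_A,\omega_B$, are prepared at energies $E_A,E_B$ and then weakly coupled. In equilibrium all microstates of total energy $E=E_A+E_B$ are equally probable. The mean energy of $A$ becomes
\begin{equation}
\bar E_A=\frac{\int \varepsilon\,\omega_A(\varepsilon)\,\omega_B(E-\varepsilon)\,d\varepsilon}{\int \omega_A(\varepsilon)\,\omega_B(E-\varepsilon)\,d\varepsilon}\;,
\label{micro}
\end{equation}
and the mean heat passed from $A$ to $B$ is
\begin{equation}
Q_{A\to B}=E_A-\bar E_A=\bar E_B-E_B\;.
\end{equation}
Every contact considered below starts from freshly prepared bodies.

Each body has a partition function $Z(\beta)=\int\omega(\varepsilon)e^{-\beta\varepsilon}d\varepsilon$ and a canonical energy $U=-\partial_\beta\ln Z$, which decreases strictly with $\beta$. We call $\beta$ admissible if $Z(\beta)$ is finite. The inverse canonical temperatures $\beta_A$ of $A$ and $\beta_0$ of the pair are defined by
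\begin{equation}
U_A(\beta_A)=E_A\;,\qquad U_A(\beta_0)+U_B(\beta_0)=E\;.
\label{can}
\end{equation}

By a \emph{temperature scale} we mean any rule that assigns a value $\mathcal T\in(0,\infty]$ to each body at each energy. Negative temperatures are hotter than all positive ones and are counted as $\infty$. The only requirement is agreement with the gas thermometer: for an ideal gas with energy $T/2$ per degree of freedom, $\mathcal T\to T$ as the gas becomes large. A scale has \emph{tolerance} $c\ge0$ if, for finite $\mathcal T_A$,
\begin{equation}
\mathcal T_A\le\mathcal T_B\quad\Longrightarrow\quad Q_{A\to B}\le c\,\mathcal T_A\;.
\label{tol}
\end{equation}
Bodies at equal temperature then exchange a mean heat of at most $c\,\mathcal T$ in either direction. Conventional thermodynamics corresponds to $c=0$.

\section{Thermodynamic Properties of the Single Bodies}
\label{sec:single}

A GFS of $N$ spins with magnetic moment $m$ has energy $E=m^2/2$ in units of its coupling. In the Gaussian approximation the degeneracy of a level is proportional to $e^{-E/N}$, which gives the Boltzmann temperature $-N$ of Ref.~\cite{bauer22}. The number of levels per unit energy is proportional to $dm/dE\propto E^{-1/2}$. By convolution, $M$ identical weakly coupled GFSs have
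\begin{equation}
\omega(E)\propto E^{k-1}e^{-\lambda E}\;,\qquad E>0\;,
\label{dos1}
\end{equation}
with $k=M/2$ and $\lambda=1/N$. This agrees with the partition function of Ref.~\cite{bauer24}. An ideal gas with $2k$ degrees of freedom is the case $\lambda=0$. In both cases $k\ge1/2$. A polarized paramagnetic spin gas has, in the Gaussian form used in Ref.~\cite{bauer22},
\begin{equation}
\omega(E)\propto e^{-E^2/2w}\;,\qquad E\in\mathbb R\;,
\label{dos2}
\end{equation}
where $w$ is the number of spins times the squared field.

We take Eqs.~(\ref{dos1}) and (\ref{dos2}) as the definition of the model. They describe many spins per GFS or spin gas, and an energy shell wider than the level spacing. No further approximation is made. In particular, the numbers of GFSs and of gas particles may equal one.

A \emph{body} consists of finitely many weakly coupled parts $j$ of these types. The canonical energy distribution of a part of type (\ref{dos1}) is a gamma distribution with scale, mean and variance
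\begin{equation}
\tau_j=\frac1{\beta+\lambda_j}\;,\qquad U_j=k_j\tau_j\;,\qquad v_j=k_j\tau_j^2\;,
\end{equation}
for $\beta>-\lambda_j$. For a spin gas it is a Gaussian with $U_j=-w_j\beta$ and $v_j=w_j$, and we set $\tau_j=0$. Equations~(\ref{can}) have unique solutions at all energies where the density of states is positive. For $T=1/\beta>0$,
\begin{equation}
0\le\tau_j\le T\;,
\label{range}
\end{equation}
with the spin gas at the lower end, the ideal gas at the upper end and the GFSs in between.

We write $\tau_A^+$ and $\tau_A^-$ for the largest and smallest scale in $A$. A body is \emph{homogeneous} if they coincide. It is then an assembly of identical GFSs, an ideal gas or a spin gas.

\section{Two Weakly Coupled Bodies}
\label{sec:two}

\subsection{Bodies at the Same Canonical Temperature}

Let $D(\beta)$ be the heat $Q_{A\to B}$ for the initial energies $U_A(\beta)$ and $U_B(\beta)$. The final state depends only on the total energy, so for arbitrary initial energies
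\begin{equation}
\bar E_A=U_A(\beta_0)-D(\beta_0)\;,\quad \bar E_B=U_B(\beta_0)+D(\beta_0)\;.
\label{DE}
\end{equation}
Our first result is that, for any two bodies and any $\beta$ admissible for both,
\begin{equation}
\boxed{\;D(\beta)\le\tfrac14\max\{\tau_A^+-\tau_B^-,\,0\}\;.\;}
\label{main}
\end{equation}
Exchanging $A$ and $B$ gives a lower bound. At positive temperature Eq.~(\ref{range}) then yields $|D|\le T/4$, whatever the sizes and compositions of the bodies.

If all parts are spin gases, Eq.~(\ref{micro}) is a Gaussian integral and $D=0$. Otherwise we use an exact representation of $D$. For $x<0<y$ and $\tau>0$ define
\begin{gather}
\alpha(\tau)=\arg[1+\tau(x+iy)]\in(0,\pi)\;,\nonumber\\
g(\alpha)=1-\alpha\cot\alpha>0\;,\nonumber\\
K(\tau)=\frac{\tau y-\alpha(\tau)}{y\,g(\alpha(\tau))}\;,\qquad K(0)=\frac{3x}{y^2}\;.
\label{K}
\end{gather}
Give each part of type (\ref{dos1}) or (\ref{dos2}), respectively, the positive weight
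\begin{equation}
b_j=k_j\,y\,g(\alpha(\tau_j))\qquad\text{or}\qquad b_j=w_jy^3/3\;.
\label{b}
\end{equation}
Let $b_A$ and $b_B$ be the total weights of the two bodies, and $b=b_A+b_B$. Appendix~\ref{app:path} constructs a path $(x(t),y(t))$, $0<t<\infty$, on which
\begin{equation}
I:=\sum_{j\in A}b_jK(\tau_j)=-\sum_{j\in B}b_jK(\tau_j)\;,
\label{I}
\end{equation}
and shows that
\begin{equation}
D=\frac{\int_0^\infty I(t)\,e^{-t}dt}{\int_0^\infty b(t)\,e^{-t}dt}\;.
\label{rep}
\end{equation}
Appendix~\ref{app:K} shows that $K$ increases strictly on $[0,\infty)$ and that
\begin{equation}
K(\tau_1)\,|K(\tau_2)|\le\tfrac14(\tau_1-\tau_2)^2
\label{Kineq}
\end{equation}
whenever $K(\tau_2)<0<K(\tau_1)$.

Now consider a point of the path where $I>0$. By Eq.~(\ref{I}) and monotonicity,
\begin{equation}
I\le b_AK(\tau_A^+)\;,\qquad I\le-b_BK(\tau_B^-)\;.
\end{equation}
Hence $K(\tau_B^-)<0<K(\tau_A^+)$, which requires $\tau_A^+>\tau_B^-$. Multiplying the two inequalities and using Eq.~(\ref{Kineq}) gives
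\begin{equation}
I^2\le\frac{b_Ab_B}{4}(\tau_A^+-\tau_B^-)^2\le\frac{b^2}{16}(\tau_A^+-\tau_B^-)^2\;.
\label{point}
\end{equation}
So $I\le\frac14b\max\{\tau_A^+-\tau_B^-,0\}$ on the whole path. Insertion into Eq.~(\ref{rep}) proves Eq.~(\ref{main}).

For two homogeneous bodies Eq.~(\ref{I}) becomes
\begin{equation}
I=\frac{b_Ab_B}{b}\,[K(\tau_A)-K(\tau_B)]\;.
\label{hom}
\end{equation}
Thus $D$ has the sign of $\tau_A-\tau_B$. At equal canonical temperature an ideal gas always gives heat to a GFS, a GFS to one with fewer spins, and any GFS to a spin gas. As an elementary example, take a gas with $k=1$ and a pair of GFSs at $T=N$. Equation~(\ref{micro}) gives $D=N[\frac12-\frac32/(e^{3/2}-1)]\approx0.069N$, and the bound is $N/8$.

The constant $1/4$ cannot be lowered. If two homogeneous bodies of type (\ref{dos1}) are enlarged in fixed proportion, then (Appendix~\ref{app:large})
\begin{equation}
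D\to\frac{v_Av_B}{(v_A+v_B)^2}\,(\tau_A-\tau_B)\;.
\label{large}
\end{equation}
Let $A$ be a gas and $B$ an assembly of GFSs. Choose an integer $\ell\ge2$, $T=(\ell-1)N$ and $k_B=\ell^2k_A$. Then $\tau_B=T/\ell$ and $v_A=v_B$, so that
\begin{equation}
D\to\frac{\tau_A-\tau_B}{4}=\Big(1-\frac1\ell\Big)\frac T4\;.
\label{sharp}
\end{equation}
Equation~(\ref{large}) is an instance of the familiar leading correction between ensembles \cite{lpv}. Equation~(\ref{main}) shows that its largest value is never exceeded, even by the smallest bodies.

\subsection{Bodies at Different Canonical Temperatures}

For each body define
\begin{align}
L(\beta)&=U(\beta)-\tfrac14\tau^+(\beta)\;,\nonumber\\
R(\beta)&=U(\beta)+\tfrac14\big[\beta^{-1}-\tau^-(\beta)\big]\;,
\end{align}
the first for all admissible $\beta$ and the second for $\beta>0$. Both decrease strictly with $\beta$, because a subtracted nonzero scale occurs in $U$ with a coefficient $k_j\ge1/2$. Equations~(\ref{range})--(\ref{main}) give
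\begin{equation}
\bar E_A\ge L_A(\beta_0)\;,\qquad \bar E_B\le R_B(\beta_0)\;,
\label{window}
\end{equation}
the latter for $\beta_0>0$. The partner enters these bounds only through $\beta_0$.

Suppose that $A$ is canonically not hotter than $B$, that is, $\beta_A\ge\beta_B$. Then $U_A(\beta_A)+U_B(\beta_A)\le E$, so $\beta_0\le\beta_A$ and $\bar E_A\ge L_A(\beta_A)$. Therefore
\begin{equation}
Q_{A\to B}\le\tfrac14\,\tau_A^+(\beta_A)
\label{canbound}
\end{equation}
for temperatures of either sign. Together with Eq.~(\ref{sharp}), this shows that the smallest tolerance of the canonical temperature is exactly $1/4$.

\section{Three Bodies in Pairwise Contact}
\label{sec:three}

As in Ref.~\cite{ding}, cycles provide an obstruction that applies to every temperature scale. Here we also need the amount of heat they carry.

Let $D=D(\beta)>0$ and prepare $A$ and $B$ at
\begin{equation}
E_A=U_A(\beta)-D/2\;,\qquad E_B=U_B(\beta)+D/2\;.
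\end{equation}
These energies are allowed, since they lie midway between the canonical and the final mean energies. The total is unchanged, so $Q_{A\to B}=D/2$.

Let $C$ be a large ideal gas at canonical temperature $T=1/\beta$, or a large spin gas if $\beta\le0$. As $C$ grows, a fixed body in contact with it acquires the mean energy $U(\beta)$ (Appendix~\ref{app:large}). Hence
\begin{equation}
Q_{C\to A}\to\frac D2\;,\quad Q_{A\to B}=\frac D2\;,\quad Q_{B\to C}\to\frac D2\;.
\label{cycle}
\end{equation}
All three heats are positive for a sufficiently large finite $C$. By Eq.~(\ref{hom}), one gas particle, one GFS and a large gas form such a cycle at every $T>0$.

Consider any temperature scale with tolerance $c$, and a cycle with $T>0$. The coldest of the three bodies gives heat to a body that is not colder, and its temperature is at most $\mathcal T_C\to T$. Equations~(\ref{tol}) and (\ref{cycle}) thus require $cT\ge D/2$. By Eq.~(\ref{sharp}), $D/T$ comes arbitrarily close to $1/4$, so
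\begin{equation}
c\ge\tfrac18\;.
\label{lower}
\end{equation}
This holds already for scales defined only on ideal gases and assemblies of identical GFSs.

\section{The Optimal Temperature}
\label{sec:opt}

We define the temperature $\Theta$ of a body by placing its energy midway between $L$ and $R$,
\begin{equation}
E=\frac{L+R}{2}=U+\frac{\Theta-\tau^+-\tau^-}{8}\quad\text{at }\beta=\frac1\Theta\;.
\label{Theta}
\end{equation}
The right-hand side increases strictly with $\Theta\in(0,\infty)$. It runs from $0$ to $\infty$, or from $-\infty$ to $\infty$ if the body contains a spin gas. Every state therefore has a unique $\Theta$. For homogeneous bodies Eq.~(\ref{Theta}) reads
\begin{align}
E&=\frac{2M-1}{4}\,\frac{N\Theta}{N+\Theta}+\frac\Theta8&&(M\text{ GFSs}),\nonumber\\
E&=\Big(k-\frac18\Big)\Theta&&(\text{ideal gas}),\\
E&=-\frac w\Theta+\frac\Theta8&&(\text{spin gas}).\nonumber
\end{align}
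The second line shows that $\Theta$ agrees with the gas thermometer.

Let $\Theta_A\le\Theta_B$. Set $\beta=1/\Theta_A$ and, for each body, $\delta=\tau^+(\beta)-\tau^-(\beta)$. Then $R(\beta)-L(\beta)=(\Theta_A+\delta)/4$. There are two cases. If $\beta_0\le\beta$, Eq.~(\ref{window}) gives
\begin{equation}
\bar E_A\ge L_A(\beta_0)\ge L_A(\beta)=E_A-\frac{\Theta_A+\delta_A}{8}\;.
\end{equation}
If $\beta_0>\beta$, then $\beta_0$ is positive. Since $\Theta_B\ge\Theta_A$ implies $E_B\ge\frac12[L_B(\beta)+R_B(\beta)]$, we have
\begin{equation}
\bar E_B\le R_B(\beta_0)\le R_B(\beta)\le E_B+\frac{\Theta_A+\delta_B}{8}\;.
\end{equation}
In either case
\begin{equation}
Q_{A\to B}\le\frac{\Theta_A+\max\{\delta_A,\delta_B\}}{8}\le\frac{\Theta_A}4\;.
\label{mixed}
\end{equation}
For homogeneous bodies $\delta_A=\delta_B=0$, and we obtain our second result,
\begin{equation}
\boxed{\;\Theta_A\le\Theta_B\quad\Longrightarrow\quad Q_{A\to B}\le\Theta_A/8\;.\;}
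\label{zeroth}
\end{equation}
It holds for any two homogeneous bodies, of equal or different kind, at all sizes and energies. By Eq.~(\ref{lower}), no temperature scale has a smaller tolerance.

\section{Discussion}
\label{sec:disc}

\subsection{Boltzmann, Gibbs and Canonical Temperature}

An ideal gas with $k>1$ has Boltzmann temperature $T$ at energy $(k-1)T$. A large gas at a marginally lower temperature raises its mean energy to almost $kT$. The tolerance of the Boltzmann temperature is therefore at least $1$.

The Gibbs temperature is $T_G=\int_{-\infty}^E\omega\,d\varepsilon/\omega(E)$. A spin gas at $E=-a\sqrt w$ has $T_G=\sqrt w\,\rho(a)$, where
\begin{equation}
\rho(a)=e^{a^2/2}\int_a^\infty e^{-u^2/2}du=\frac1a-\frac1{a^3}+O(a^{-5})\;.
\end{equation}
It gives a marginally hotter large gas a heat close to $E+w/T_G=T_G(1-a\rho)/\rho^2$. The factor multiplying $T_G$ tends to $1$ as $a\to\infty$. For homogeneous bodies we thus have the following comparison.

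\begin{center}
\begin{tabular}{lc}
\hline\hline
Temperature & Smallest tolerance\\
\hline
Boltzmann & $\ge1$\\
Gibbs & $\ge1$\\
Canonical & $1/4$\\
$\Theta$ of Eq.~(\ref{Theta}) & $1/8$\\
Any scale & $\ge1/8$\\
\hline\hline
\end{tabular}
\end{center}

\subsection{The Zeroth Law of Thermodynamics}

Unlike the re-parametrized temperatures of Ref.~\cite{bauer22}, $\Theta$ belongs to one body alone. Equality of $\Theta$ is therefore transitive, and any two homogeneous bodies with the same $\Theta$ exchange at most $\Theta/8$. Unlike the statistical zeroth law of Refs.~\cite{bauer22,bauer24}, this needs no reservoir. It is also immaterial whether the entropy maximum lies inside the energy range or on its boundary. Errors do not accumulate over many contacts: in a cycle of homogeneous bodies of any length, the coldest passes on at most one eighth of its own $\Theta$.

One can also say which pairs escape the cycle (\ref{cycle}), and this does not need the special forms (\ref{dos1}) and (\ref{dos2}). Let $\omega_A$ and $\omega_B$ vanish for $E<0$ and be positive and continuous for $E>0$. Assume that for each body the admissible $\beta$ form an open interval on which $U$ takes all positive values. Assume also that $U_A/(U_A+U_B)$ has a limit as $U_A+U_B\to\infty$. Appendix~\ref{app:exact} proves the following.

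(i) If $U_A/U_B$ is independent of $\beta$, then $Q_{A\to B}$ has the sign of $\beta_B-\beta_A$ for all initial energies.

(ii) Otherwise $A$, $B$ and a sufficiently large reservoir form a cycle at suitable energies.

When $B$ is an ideal gas, case (i) means $U_A\propto1/\beta$, that is, a power law for $\omega_A$. Under our assumptions this recovers Ding's criterion \cite{ding}, with one given gas and one large gas in place of gases of all sizes. Case (i) also covers assemblies of GFSs with a common $N$, which obey an exact zeroth law among themselves.

\subsection{GFSs as Thermometers for Small Bodies}

Let $M$ identical GFSs be in equilibrium with any body of Sec.~\ref{sec:single}, and let the pair have canonical temperature $T_0>0$. By Eq.~(\ref{main}), the mean square moment of one GFS obeys
\begin{equation}
\Big|\,\overline{m^2}-\frac{NT_0}{N+T_0}\Big|\le\frac{T_0}{2M}\;.
\end{equation}
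Bauer's observation that GFSs can measure positive temperatures thus extends to finite bodies. The quantity measured is the temperature of the pair, and the error bound does not depend on the size or composition of the measured body.

\subsection{Range of Validity}

The bounds concern mean heat, and individual contacts can transfer much more. They are exact for the densities (\ref{dos1}) and (\ref{dos2}). We have not bounded the corrections due to discrete levels or to nearly saturated spins. If inhomogeneous bodies are admitted, Eqs.~(\ref{lower}) and (\ref{mixed}) place the best tolerance between $1/8$ and $1/4$, and we have not determined its value. For a large body at negative canonical temperature, $\Theta$ grows with its size, and Eq.~(\ref{canbound}) is then the more informative bound.

\section{Conclusion}

Between finite GFSs, ideal gases and spin gases, the zeroth law fails by an amount that is bounded independently of size. The canonical ensemble predicts the mean energy partition to within $T/4$. For homogeneous bodies, the explicit temperature $\Theta$ limits the heat flowing from cold to hot to $\Theta/8$. Gases and GFSs form cycles that carry arbitrarily nearly this amount, so no other definition of temperature has a smaller tolerance.

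\appendix

\section{Mean Heat on the Path of Steepest Descent}
\label{app:path}

Inversion along a path of steepest descent is classical \cite{daniels}, and Bondesson used it to write densities of gamma convolutions as real integrals \cite{bondesson}. We add integrations by parts that make both integrands additive over the parts of the bodies.

In the canonical ensemble at $\beta$ the energies $X_j$ of the parts are independent. Conditioning on $\sum_jX_j=E=U_A+U_B$ gives the distribution in Eq.~(\ref{micro}). The functions $\Phi_j(s)=\ln\langle e^{-s(X_j-U_j)}\rangle$ are
\begin{equation}
\Phi_j=k_j[\tau_js-\ln(1+\tau_js)]\quad\text{or}\quad\Phi_j=\tfrac12w_js^2\;.
\end{equation}
Let $\Phi$ be their sum and $\Phi_A$ their sum over $A$. On the imaginary axis, $e^\Phi$ is the Fourier transform of the density of $\sum_jX_j-E$. Likewise $\Phi_A'e^\Phi$ is the transform of this density times the conditional mean of $U_A-\sum_{j\in A}X_j$. Both transformed functions are integrable, and differentiable at zero. Fourier inversion, with symmetric limits, gives
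\begin{equation}
D=\int_{-i\infty}^{i\infty}\Phi_A'e^{\Phi}ds\Big/\int_{-i\infty}^{i\infty}e^{\Phi}ds\;.
\label{fourier}
\end{equation}

\emph{The path.} Put $\mu=\sum k_j\tau_j>0$, $\kappa=\sum k_j$ and $w=\sum w_j$, each summed over the parts of the relevant type. For $s=x+iy$ with $y>0$, and $\alpha_j=\arg(1+\tau_js)$,
\begin{align}
\im\Phi&=(\mu+wx)y-\sum k_j\alpha_j\;,\label{imphi}\\
\partial_x\im\Phi&=\im\Phi'=wy+\sum\frac{k_j\tau_j^2y}{|1+\tau_js|^2}>0\;.
\end{align}
At $x=0$ we have $\im\Phi>0$, because $\arctan u<u$ for $u>0$. As $x\to-\infty$, $\im\Phi$ tends to $-\infty$ if $w>0$ and to $\mu y-\pi\kappa$ if $w=0$. Thus $\im\Phi$ has a unique zero $x(y)<0$, smooth in $y$, for all $y>0$ if $w>0$ and for $0<y<\pi\kappa/\mu$ if $w=0$. Call this path $\Gamma$.

Near the origin $\im\Phi/y=\Phi''(0)x+O(|s|^2)$ with $\Phi''(0)>0$. Hence $\Gamma$ starts at $s=0$, with $x=O(y^2)$. On $\Gamma$ the function $\Phi$ is real and
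\begin{equation}
\frac{d\Phi}{dy}=-\frac{|\Phi'|^2}{\im\Phi'}<0\;,
\end{equation}
so $t=-\Phi$ can serve as parameter. If $w>0$, Eq.~(\ref{imphi}) gives $-\mu/w<x<0$, and $t\sim wy^2/2$ as $y\to\infty$. If $w=0$, all $\alpha_j\to\pi$ as $y\to\pi\kappa/\mu$, so $x\to-\infty$ and $t\sim\mu|x|$. In both cases $t$ runs from $0$ to $\infty$ and $|s|=O(1+t)$.

\emph{Deformation.} The integrands of Eq.~(\ref{fourier}) are analytic in the upper half plane and near $0$. The upper half of the imaginary axis can be moved to $\Gamma$. For $w>0$ the connecting horizontal segments have bounded length, and the integrands on them decay like a Gaussian in $y$. For $w=0$ the integrands are $O(|s|^{-\kappa}e^{\mu x})$ on large connecting arcs, and Jordan's lemma applies. The lower half follows by complex conjugation. Hence
\begin{equation}
D=\im\int_\Gamma\Phi_A'e^\Phi ds\Big/\im\int_\Gamma e^\Phi ds\;.
\end{equation}

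\emph{Integration by parts.} Define $\Psi_j(s)=\int_0^su\,\Phi_j'(u)\,du$ and $\Psi=\sum_j\Psi_j$. All boundary terms vanish, and
\begin{align}
\int_\Gamma e^\Phi d\Phi_A&=\int_0^\infty\Phi_A\,e^{-t}dt\;,\\
\int_\Gamma e^\Phi ds&=-\int_\Gamma e^\Phi d\Psi=-\int_0^\infty\Psi\,e^{-t}dt\;.
\end{align}
For a part of type (\ref{dos1}), $\Psi_j=k_j\tau_js^2/2-\Phi_j/\tau_j$ and $\im\Phi_j=k_j(\tau_jy-\alpha_j)$. Since $1/\tau_j+x=y\cot\alpha_j$,
\begin{equation}
-\im\Psi_j+x\im\Phi_j=k_jy-k_j\alpha_j\Big(\frac1{\tau_j}+x\Big)=b_j\;.
\end{equation}
For a spin gas, $\Psi_j=w_js^3/3$ and $\im\Phi_j=w_jxy$, and the same combination equals $w_jy^3/3=b_j$. For both types $\im\Phi_j=b_jK(\tau_j)$.

On $\Gamma$ we have $\sum_j\im\Phi_j=0$. This is Eq.~(\ref{I}), with $I=\im\Phi_A$. It also gives $-\im\Psi=b$, and Eq.~(\ref{rep}) follows.

\section{Concavity of the Function $K$}
\label{app:K}

Fix $x<0<y$. With $z=\cot\alpha=(1/\tau+x)/y$ one has
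\begin{equation}
\tau y\,g=\tau y-\alpha-\alpha\tau x\;.
\label{ident}
\end{equation}
Regarding $h=\alpha/g$ as a function of $z\in\mathbb R$, we can therefore write
\begin{equation}
K(\tau)=\tau+\frac xy\,\tau\,h\Big(\frac{1/\tau+x}{y}\Big)\;.
\label{Kh}
\end{equation}
From $1/h=1/\alpha-z$ and $d\alpha/dz=-\sin^2\alpha$,
\begin{equation}
h'(z)=\frac{F(\alpha)}{(g/\alpha^2)^2}\;,\qquad F(\alpha)=\frac{\alpha^2-\sin^2\alpha}{\alpha^4}\;.
\end{equation}
The two functions on the right satisfy
\begin{align}
F(\alpha)&=\Big(1+\frac{\sin\alpha}\alpha\Big)\int_0^1u(1-u)\,\frac{\sin u\alpha}{u\alpha}\,du\;,\\
\frac{g(\alpha)}{\alpha^2}&=\sum_{n\ge1}\frac{2}{n^2\pi^2-\alpha^2}\;.
\end{align}
On $(0,\pi)$ the first is positive and decreases from $F(0)=1/3$, while the second is positive and increases. Thus $h'$ decreases with $\alpha$ and increases with $z$, so $h$ is convex. Equation~(\ref{Kh}) then gives
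\begin{equation}
K''(\tau)=\frac{x\,h''(z)}{y^3\tau^3}\le0\;.
\end{equation}

As $\tau\to0$ we have $\tau h\to3/y$, so $K$ is continuous at $0$, where it is negative. As $\tau\to\infty$, $\alpha$ tends to $\arg(x+iy)<\pi$, and $K\to\infty$ by Eq.~(\ref{K}). A concave function that tends to infinity increases strictly. Hence $K$ has a unique zero $\tau_*$.

At this zero $\alpha_*=\tau_*y$, and Eq.~(\ref{ident}) gives $g_*=-\tau_*x$. In general $d\alpha/d\tau=\sin^2\alpha/(\tau^2y)$. The slope of the tangent at $\tau_*$ and that of the chord from $0$ to $\tau_*$ are therefore
\begin{equation}
K'(\tau_*)=\frac{\alpha_*^2-\sin^2\alpha_*}{\alpha_*^2\,g_*}\;,\qquad
-\frac{K(0)}{\tau_*}=\frac{3g_*}{\alpha_*^2}\;.
\end{equation}
Their product is $3F(\alpha_*)\le1$. By concavity, $K$ lies below the tangent and above the chord. For $0\le\tau_2<\tau_*<\tau_1$ this yields
\begin{equation}
K(\tau_1)\,|K(\tau_2)|\le(\tau_1-\tau_*)(\tau_*-\tau_2)\le\tfrac14(\tau_1-\tau_2)^2\;,
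\end{equation}
which is Eq.~(\ref{Kineq}).

\section{Large Bodies and Reservoirs}
\label{app:large}

Multiplying $k_A$ and $k_B$ by $n$ multiplies $\Phi$, $I$ and $b$ by $n$ and leaves $\Gamma$ unchanged. By Eq.~(\ref{rep}), $D$ becomes the average of $I/b$ with weight $b(t)e^{-nt}$, where $I$, $b$ and $t$ refer to $n=1$. This weight concentrates at $t=0$ as $n\to\infty$. The ratio $I/b$ is bounded, by Eq.~(\ref{point}) and its counterpart with $A$ and $B$ exchanged. Hence $D\to\lim_{t\to0}I/b$.

Near the start of $\Gamma$ we have $x=O(y^2)$ and $\alpha_j=\tau_jy+O(y^3)$. Also $g=\alpha^2/3+O(\alpha^4)$ and $h=3z+O(\alpha)$. Equations~(\ref{b}) and (\ref{Kh}) give
\begin{equation}
b_j=\frac{v_jy^3}{3}+O(y^5)\;,\quad K(\tau_j)=\tau_j+\frac{3x}{y^2}+O(y^2)\;.
\end{equation}
Insertion into Eq.~(\ref{hom}) proves Eq.~(\ref{large}).

Next, let a fixed body $A$ be coupled to a gas of energy $k/\beta$, where $\beta>0$ is admissible for $A$. Up to a constant, the factor contributed by the gas to Eq.~(\ref{micro}) is
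\begin{equation}
\max\Big\{1+\frac{\beta(E_A-\varepsilon)}{k},\,0\Big\}^{k-1}\to e^{\beta(E_A-\varepsilon)}
\end{equation}
as $k\to\infty$. For large $k$ it is at most $e^{\beta(E_A-\varepsilon)}+e^{\beta'(E_A-\varepsilon)}$, with any fixed admissible $\beta'<\beta$. Dominated convergence gives $\bar E_A\to U_A(\beta)$. For a spin gas of energy $-w\beta$ the factor is $\exp[\beta(E_A-\varepsilon)-(E_A-\varepsilon)^2/2w]$. The same conclusion follows as $w\to\infty$, for every admissible $\beta$.

\section{Pairs with an Exact Zeroth Law}
\label{app:exact}

Let $U=U_A+U_B$, and write Eq.~(\ref{micro}) as $\bar E_A=E\,r(E)$. The function $r$ is continuous and lies between $0$ and $1$. With $p_\beta$ the canonical density of the total energy,
\begin{equation}
\int_0^\infty\varepsilon\,r(\varepsilon)\,p_\beta(\varepsilon)\,d\varepsilon=U_A(\beta)\;.
\label{tower}
\end{equation}

If $U_A=r_0U$ with a constant $r_0$, uniqueness of the Laplace transform gives $r\equiv r_0$. This is the classical condition for linear regression on a sum \cite{klr}. It follows that $Q_{A\to B}=r_0(1-r_0)[U(\beta_A)-U(\beta_B)]$, which proves (i).

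The construction of Sec.~\ref{sec:three} uses only Eq.~(\ref{DE}) and the reservoir limit, both of which hold for general densities. It gives a cycle, in one direction or the other, whenever $D(\beta)\neq0$. For (ii) it thus suffices to show that $D\equiv0$ forces $U_A/U$ to be constant.

If $D\equiv0$, then $r(U(\beta))=U_A(\beta)/U(\beta)$, so $r$ has a limit $r_\infty$ at infinity. For $E=U(\beta)$ consider the probability density $q_E(\varepsilon)=\varepsilon\,p_\beta(\varepsilon)/E$. Under $q_E$ the mean of $r$ is $r(E)$, by Eq.~(\ref{tower}), and the mean of $1/\varepsilon$ is $1/E$. For any $\eta>0$, each of the functions
\begin{equation}
f_\pm(E)=\pm[r(E)-r_\infty]-\eta/E
\end{equation}
therefore equals its own mean under $q_E$. They tend to $-\infty$ as $E\to0$ and to $0$ as $E\to\infty$. If one of them were positive somewhere, it would attain its maximum. Since $q_E>0$ on $(0,\infty)$, it would then be constant, which is impossible. Hence $|r(E)-r_\infty|\le\eta/E$ for every $\eta>0$. So $r$ is constant, and with it $U_A/U$.

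\end{document}
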